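\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\begin{document}

\title[Wronskians and supersingular $j$-invariants]{Wronskians, symmetric powers and supersingular $j$-invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas computed the quotient of two Wronskians attached to the $m$-th symmetric power of the space of level one characters of $D_4^{(1)}$, and showed that it gives the supersingular polynomial when $2m+3$ is prime. We prove his theorem without recursions. The space of characters contains three functions whose product is $1$, and in a suitable local coordinate this relation is the required generating series. The congruence modulo $p$ follows by comparing one Fourier coefficient in the differential equation of the Weierstrass function.
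\end{abstract}

\maketitle

\section{Introduction and notation}

The characters of a rational vertex operator algebra are a rich source of finite-dimensional spaces of holomorphic functions on the upper half-plane $\mathbb{H}$ that are stable under $SL(2,\mathbb{Z})$. Wronskians turn such spaces into modular forms. Milas, Mortenson and Ono \cite{MMO} found that the forms coming from the Andrews--Gordon series detect supersingular elliptic curves. Milas \cite{M} obtained the same conclusion, together with a closed formula, for symmetric powers of the level one characters of $D_4^{(1)}$. The purpose of this note is to give a short proof of his theorem.

We first recall the construction. Put $q=e^{2\pi i\tau}$ and $y'=q\frac{dy}{dq}$. If $V$ is a space of holomorphic functions on $\mathbb{H}$ with basis $v_1,\dots,v_n$, let
$$W_V=W(v_1,\dots,v_n),\qquad W'_V=W(v_1',\dots,v_n'),$$
where $W$ is the Wronskian with respect to $q\frac{d}{dq}$. When these are nonzero $q$-series, $\mathcal{W}_V$ and $\mathcal{W}'_V$ denote their multiples with leading coefficient $1$. The operator
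$$\mathcal{D}_V\,y=W(v_1,\dots,v_n,y)/W_V$$
is monic of order $n$ in $q\frac{d}{dq}$ and annihilates $V$. It is the only such operator, even locally, since a nonzero operator of smaller order cannot have $n$ independent solutions. Taking $y=1$ gives
\begin{equation}\label{const}
\frac{W'_V}{W_V}=(-1)^n\,\mathcal{D}_V(1).
\end{equation}

The proof in \cite{M} starts from a second order modular differential equation for the characters. It applies a recursion for symmetric powers of that equation, and checks by a multinomial computation that certain modular forms of Kaneko and Zagier \cite{KZ} obey the same recursion. The arithmetic statements are then deduced from a congruence of \cite{KZ}, the von Staudt congruences, and Deligne's theorem on $E_{p-1}$. We use none of these results. Our main step is to evaluate (\ref{const}) at one point at a time, in a basis adapted to that point. This produces the generating series directly. The facts we quote are in textbooks: the basic identities for Weber's functions and for $\wp$, the modular forms of weight at most $6$, and Deuring's criterion together with the number of supersingular curves.

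Section 2 contains the evaluation of (\ref{const}) for symmetric powers. In Section 3 we discuss the Hasse invariant and compute its $q$-expansion. Milas's theorem is stated and proved in Section 4 (Theorem \ref{main}).

We write $[t^n]\phi$ for the coefficient of $t^n$ in $\phi$. Rational powers of a series with constant term $1$ are defined by the binomial series. The ring of rational numbers with denominator prime to $p$ is $\Zp$, and congruences between polynomials or series are meant coefficientwise. The Eisenstein series $E_4$ and $E_6$ have constant term $1$, and\footnote{This is the usual normalization, as in \cite{MMO}. The definition of $\Delta$ printed in \cite{M} omits the factor $1728$, which would rescale $F$ by a power of $1728$.}
$$\Delta=\frac{E_4^3-E_6^2}{1728},\qquad j=\frac{E_4^3}{\Delta},\qquad j-1728=\frac{E_6^2}{\Delta}.$$
A modular form $\Phi$ of weight $12s+4\delta+6\epsilon$, with $\delta\in\{0,1,2\}$ and $\epsilon\in\{0,1\}$, equals $\Delta^sE_4^\delta E_6^\epsilon\tilde F(\Phi,j)$ for a unique polynomial $\tilde F$. Its \emph{divisor polynomial} is
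$$F(\Phi,X)=X^\delta(X-1728)^\epsilon\tilde F(\Phi,X).$$

\section{Wronskians of symmetric powers}

Let $U$ be any two-dimensional space of holomorphic functions on $\mathbb{H}$, and let ${\rm Sym}^m(U)$ be the span of all products of $m$ elements of $U$.

\begin{proposition}\label{sym}
Suppose that $u_1,\dots,u_d\in U$ satisfy $u_1\cdots u_d=1$, and put $\ell_i=u_i'/u_i$. Let $m\geq1$, $n=m+1$ and $V={\rm Sym}^m(U)$. Then
$$\frac{W'_V}{W_V}=(-1)^n\,n!\;[t^n]\prod_{i=1}^d(1+\ell_it)^{m/d}.$$
\end{proposition}

\begin{proof}
It suffices to prove the formula at a point $\tau_0$ with $W_U(\tau_0)\neq0$, since these points are dense. Choose the basis $f,g$ of $U$ with
$$f(\tau_0)=g'(\tau_0)=1,\qquad f'(\tau_0)=g(\tau_0)=0.$$
Then $t=g/f$ is a local coordinate with $t(\tau_0)=0$ and $t'(\tau_0)=1$, and $V$ has the basis $f^m,f^mt,\dots,f^mt^m$. Near $\tau_0$ we have
\begin{equation}\label{bol}
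\mathcal{D}_V\,y=f^m\,(t')^n\Big(\frac{d}{dt}\Big)^n\big(f^{-m}y\big),
\end{equation}
because the right side is monic of order $n$ in $q\frac{d}{dq}$ and annihilates $V$. So the value of $\mathcal{D}_V(1)$ at $\tau_0$ is $n!\,[t^n]f^{-m}$.

To expand $f^{-m}$ in powers of $t$, multiply the $d$ identities
$$u_i=u_i(\tau_0)f+u_i'(\tau_0)g=u_i(\tau_0)\,f\cdot\big(1+\ell_i(\tau_0)t\big).$$
This gives $1=f^d\prod_i(1+\ell_i(\tau_0)t)$. As $f(\tau_0)=1$, we get $f^{-m}=\prod_i(1+\ell_i(\tau_0)t)^{m/d}$. Now apply (\ref{const}).
\end{proof}

\begin{remark}
Formula (\ref{bol}) is the classical change of variable behind Bol's lemma \cite{Bol}. Polynomials whose roots are logarithmic derivatives of solutions of a second order equation are familiar from Kovacic's algorithm \cite{Ko}.
\end{remark}

\section{Supersingular $j$-invariants and the Hasse invariant}

Let $p=2n+1\geq5$ be prime, and write $p-1=12s+4\delta+6\epsilon$ with $\delta,\epsilon\in\{0,1\}$. Let $S_p(X)=\prod(X-j_0)$, where $j_0$ runs over the supersingular $j$-invariants in $\overline{\mathbb{F}}_p$. For indeterminates $a,b$ put
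$$P_{a,b}(t)=1-\frac{a}{12}\,t^2+\frac{b}{108}\,t^3,\qquad
R_{a,b}(x)=4x^3P_{a,b}\Big(\frac1{2x}\Big)=4x^3-\frac{a}{12}\,x+\frac{b}{216},$$
and define the Hasse invariant by
\begin{equation}\label{hasse}
A(a,b)=[x^{p-1}]\,R_{a,b}(x)^n=2^n\,[t^n]\,P_{a,b}(t)^n\in\Zp[a,b].
\end{equation}
Every elliptic curve over $\overline{\mathbb{F}}_p$ has an equation $y^2=R_{a,b}(x)$ with $a,b\in\overline{\mathbb{F}}_p$ and $a^3\neq b^2$. Its $j$-invariant is $1728a^3/(a^3-b^2)$. We quote Deuring's criterion and the classical count \cite[Theorem V.4.1]{Si}.

\begin{theorem}\label{deuring}
The elliptic curve $y^2=R_{a,b}(x)$ over $\overline{\mathbb{F}}_p$ is supersingular if and only if $A(a,b)=0$. There are exactly $s+\delta+\epsilon$ supersingular $j$-invariants.
\end{theorem}

The next statement is also well known (see \cite[Chapter 2]{Ka}). We prove it directly.

\begin{lemma}\label{one}
In $\Zp[[q]]$ we have $A(E_4,E_6)\equiv1\pmod p$.
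\end{lemma}

\begin{proof}
Let $x=(2\pi i)^{-2}\wp(z;\tau)$, $w=e^{2\pi iz}$ and $y=w\,\partial x/\partial w$. The Fourier expansion and the differential equation of $\wp$ \cite[Chapter 4]{La} read
$$x=\frac1{12}+\frac{w}{(1-w)^2}+\sum_{k\geq1}\frac{kq^k}{1-q^k}\,(w^k+w^{-k}-2),\qquad y^2=R_{E_4,E_6}(x).$$
We regard $x$ and $y$ as elements of $\Zp((w))[[q]]$, and note that $[w]x=[w]y=1/(1-q)$. Write $R_{E_4,E_6}(X)^n=\sum_{k=0}^{3n}c_kX^k$ with $c_k\in\Zp[[q]]$. Then $y^p=\sum_k c_kx^k\,w\,\partial x/\partial w$, so
$$[w^p]\,y^p=\sum_{k=0}^{3n}\frac{p\,c_k}{k+1}\,[w^p]\,x^{k+1}\equiv c_{p-1}\,[w^p]\,x^p\pmod p,$$
because $3n+1<2p$. Modulo $p$, taking the $p$-th power replaces $(w,q)$ by $(w^p,q^p)$. Hence $[w^p]y^p$ and $[w^p]x^p$ are both congruent to $1/(1-q^p)$, and $c_{p-1}\equiv1$.
\end{proof}

\begin{remark}
This proof is a coefficient version of the standard argument that the Cartier operator fixes the differential $dx/y=dw/w$ on the Tate curve. Kaneko and Zagier \cite{KZ} also use the parametrization by $\wp$, in combination with the von Staudt congruences. Expanding in $w$ avoids Bernoulli numbers.
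\end{remark}

\section{Symmetric powers of the level one characters of $D_4^{(1)}$}

Up to constant factors, the eighth powers of the three Weber functions are
$$u_1=q^{-\frac16}\prod_{k\geq1}(1+q^{k-\frac12})^8,\quad
u_2=q^{-\frac16}\prod_{k\geq1}(1-q^{k-\frac12})^8,\quad
u_3=q^{\frac13}\prod_{k\geq1}(1+q^{k})^8.$$
We use their classical properties \cite[\S34]{We}. They satisfy the identities of Euler and Jacobi,
\begin{equation}\label{weber}
u_1u_2u_3=1,\qquad u_1-u_2=16u_3,
\end{equation}
and $SL(2,\mathbb{Z})$ permutes them up to constant factors: $\tau\mapsto\tau+1$ acts as the transposition $(1\,2)$, and $\tau\mapsto-1/\tau$ as $(2\,3)$.

From now on $U$ is the span of $u_1$ and $u_3$. This is the space of level one characters of $D_4^{(1)}$ considered in \cite[Section 8]{M}, and the following is the main theorem of that paper.

\begin{theorem}[Milas]\label{main}
Let $m\geq1$ and $V={\rm Sym}^m(U)$.
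\begin{itemize}
\item[(i)] We have
$$\frac{W'_V}{W_V}=(-1)^{m+1}\frac{(m+1)!}{6^{m+1}}\;[x^{2m+2}]\,(1-3E_4x^4+2E_6x^6)^{m/3}.$$
\item[(ii)] If $p=2m+3$ is prime, then, with $\left(\frac{\cdot}{p}\right)$ the Legendre symbol,
$$\frac{W'_V}{W_V}\equiv(-1)^{(p-1)/2}\left(\frac2p\right)\left(\frac{p-1}{2}\right)!\pmod p.$$
\item[(iii)] If $p=2m+3$ is prime, then
$$F\Big(\frac{\mathcal{W}'_V}{\mathcal{W}_V},X\Big)\equiv S_p(X)\pmod p.$$
\end{itemize}
\end{theorem}

\begin{proof}
Put $n=m+1$.

(i) The functions $\ell_i=u_i'/u_i$ are holomorphic on $\mathbb{H}$, are permuted by the weight $2$ action of $SL(2,\mathbb{Z})$, and tend to $-\frac16,-\frac16,\frac13$ at $i\infty$. Their elementary symmetric functions are therefore modular forms of weights $2$, $4$, $6$, that is, zero, a multiple of $E_4$ and a multiple of $E_6$. Since $(1-\frac t6)^2(1+\frac t3)=1-\frac{t^2}{12}+\frac{t^3}{108}$, we get
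$$(1+\ell_1t)(1+\ell_2t)(1+\ell_3t)=P_{E_4,E_6}(t).$$
By (\ref{weber}), Proposition \ref{sym} applies with $d=3$ and gives
$$\frac{W'_V}{W_V}=K(E_4,E_6),\qquad\text{where}\quad K(a,b)=(-1)^nn!\,[t^n]\,P_{a,b}(t)^{m/3}.$$
The substitution $t=6x^2$ turns this into (i).

(ii) Now $p=2n+1$, and $m/3=n-p/3\equiv n\pmod p$. The coefficient
$$[t^n]\,P_{a,b}^{\,\alpha}=\sum_{k=0}^n\binom{\alpha}{k}\,[t^n](P_{a,b}-1)^k$$
lies in $\Zp[\alpha,a,b]$, as $n<p$. So $K\in\Zp[a,b]$, and modulo $p$ we may replace the exponent $m/3$ by $n$. By (\ref{hasse}) and Euler's criterion,
\begin{equation}\label{KA}
K(a,b)\equiv(-1)^nn!\left(\frac2p\right)A(a,b)\pmod p.
\end{equation}
Lemma \ref{one} now gives (ii).

(iii) By (ii), the constant term $K(1,1)$ of $W'_V/W_V$ is a unit of $\Zp$. Thus $\mathcal{W}'_V/\mathcal{W}_V=K(E_4,E_6)/K(1,1)$. If $a$ and $b$ have weights $4$ and $6$, then $K$ is homogeneous of weight $p-1=12s+4\delta+6\epsilon$. Hence
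$$K(a,b)/K(1,1)=a^\delta b^\epsilon Q(a^3,b^2),$$
where $Q$ is a binary form of degree $s$ over $\Zp$ with $Q(1,1)=1$. The divisor polynomial is therefore
$$X^\delta(X-1728)^\epsilon Q(X,X-1728),$$
which is monic of degree $s+\delta+\epsilon$. Let $y^2=R_{a,b}(x)$ be a supersingular curve with invariant $j_0$. Then $a^\delta b^\epsilon Q(a^3,b^2)=0$ by (\ref{KA}) and Theorem \ref{deuring}. Since $(j_0,j_0-1728)$ is proportional to $(a^3,b^2)$, the divisor polynomial modulo $p$ vanishes at $j_0$. There are $s+\delta+\epsilon$ such $j_0$, which proves (iii).
\end{proof}

\begin{remark}
Reducing the exponent modulo $p$ in (ii) is an idea of Kaneko and Zagier \cite{KZ}. The passage from the Hasse invariant to $S_p$ in (iii) is standard; compare \cite{KZ} and \cite{Fi}.
\end{remark}

\begin{remark}
Proposition \ref{sym} applies whenever a binary form of positive degree in a basis of $U$ equals a nonzero constant, since the form splits into linear factors. By the identities in \cite[Section 4]{M}, this covers the level one characters of $A_1^{(1)}$ (with $d=6$) and the Rogers--Ramanujan functions (with $d=12$).
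\end{remark}

\end{document}
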